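# A short proof of the characterization of claw-free minimal matching covered graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Wang, Yuan, Ng and Cheng characterized the claw-free minimal matching covered graphs by a recursive construction. Their proof rests on an earlier classification of the bicritical case. We give a short proof of the full theorem whose only external ingredient is Tutte's 1-factor theorem. We show that these graphs are line graphs of graphs of maximum degree three, and that for such line graphs minimality is a parity condition. This also gives a non-recursive form of the characterization.

## 1. Introduction

Graphs are finite and loopless. They may have parallel edges, and two parallel edges form a cycle. A connected graph with at least two vertices is *matching covered* if every edge lies in a perfect matching. An edge $e$ of such a graph $G$ is *removable* if $G-e$ is matching covered, and $G$ is *minimal* if it has no removable edge. A graph is *claw-free* if it has no induced $K_{1,3}$.

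Lovász and Plummer [6] characterized the bipartite minimal matching covered graphs. Lovász [5] showed that $K_4$ and the prism $\overline{C_6}$ are the only bricks that are minimal matching covered. Zhang, Wang and Yuan [9] classified the bicritical minimal matching covered graphs. Using that classification, Zhang, Wang, Yuan, Ng and Cheng [10] characterized the claw-free ones by the following construction.

### The construction of [10]

A *ridge* is an edge in no triangle. An edge $ab$ is *bisimplicial* if $N(a)\setminus\{b\}$ and $N(b)\setminus\{a\}$ are disjoint cliques of size at least two. By convention, every edge of the graph $K_4$ is a ridge and is bisimplicial. A vertex is *bisimplicial* if its neighbours induce two disjoint cliques of size at least two.

To *open* a graph at an edge, delete the edge and call its ends *terminals*. To open it at a bisimplicial vertex, split the vertex into two terminals, one joined to each clique.

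Each operation in the table opens two disjoint graphs $G_1,G_2$ and pairs the terminals of $G_1$ with those of $G_2$. Each pair is then identified or joined by an edge. The last column is explained in Section 4.

| operation | $G_1$ opened at | $G_2$ opened at | the two pairs | type |
|---|---|---|---|---|
| V-joining | bisimplicial vertex | bisimplicial vertex | joined | $(1,1;2,2)$ |
| V-attaching | bisimplicial vertex | bisimplicial vertex | identified | $(1,1;1,1)$ |
| E-joining | bisimplicial edge | bisimplicial edge | joined | $(2,2;2,2)$ |
| EV-attaching | bisimplicial edge | bisimplicial vertex | one identified, one joined | $(2,1;1,2)$ |
| replacement | ridge | ridge, with $G_2\in\{K_4,\overline{C_6}\}$ | identified | $(2,2;1,1)$ |

Let $\mathcal G$ be the smallest class that contains $K_4$ and $\overline{C_6}$ and is closed under replacement. Let $\mathcal F$ be the smallest class that contains $\mathcal G$ and is closed under the other four operations. An *expansion* of a graph is obtained by zero or more of the following steps:

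- open at a ridge and join the terminals by a new path of odd length at least 3;
- open at a bisimplicial vertex and join the terminals by a new path of even length at least 2.

### Frames

The *line graph* $L(H)$ is the simple graph on $E(H)$ in which two edges are adjacent if they share at least one end. A *frame* is a connected bridgeless graph with an even number of edges, in which all degrees are 2 or 3 and some vertex is cubic (has degree 3). Since a frame has no bridge, it has no cut vertex, and the ends of parallel edges are cubic. A subgraph of a frame is *even* or *odd* according to its number of edges.

Let $v$ be a cubic vertex of a frame $H$. A vertex $w\ne v$ is a *mate* of $v$ if every cycle through $v$ passes through $w$. In that case the *pieces at $v$* are the individual edges $vw$, and the components of $H-\{v,w\}$, each taken with its edges to $v$ and $w$.

Every piece has an edge at $v$ and an edge at $w$, as there is no cut vertex. No piece has two edges at $v$, as these would lie on a cycle avoiding $w$. So there are exactly three pieces, each with exactly one edge at $v$ and one at $w$. In particular, $v$ and $w$ are joined by three internally disjoint paths, and so the mate is unique.

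Call $v$ *good* if it has a mate and every odd piece at $v$ is a single edge. Since $H$ is even, either all three pieces are then even, or two of them are parallel edges. A frame is *good* if all its cubic vertices are good.

**Theorem 1.** *For a graph $G$ other than $K_2$ or an even cycle, the following are equivalent.*

- (a) *$G$ is a claw-free minimal matching covered graph.*
- (b) *$G$ is the line graph of a good frame.*
- (c) *$G$ is an expansion of a graph in $\mathcal F$.*

For example, let $\theta(i,j,k)$ consist of two vertices joined by internally disjoint paths of lengths $i,j,k$. Then $\theta(1,1,2)$ and $\theta(2,2,2)$ are good frames, with line graphs $K_4$ and $\overline{C_6}$.

### What is new

The equivalence of (a) and (c) is the main theorem of [10] (Theorem 1.2 there). To my knowledge the original proof is the only previous one. It quotes the bicritical case from [9]. It then uses barriers, tight cuts and splicing to follow the removable edges through four binary operations and two expansion steps.

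Condition (b) and the proof below are new. The matching theory is confined to Sections 2 and 3, which prove (a) ⇔ (b) without induction. Section 4 proves (b) ⇔ (c) without mentioning matchings, and there the five operations in the table become one. No result of [5], [9] or [10] is assumed. Section 5, which is not needed for Theorem 1, recovers the other two theorems stated in [10].

Several ingredients are known:

- The use of a minimal Tutte set to find claws goes back to Sumner [7].
- Lemma 2(i) appears in the proof of [10, Lemma 2.9].
- Recovering $H$ from the cliques of $L(H)$ follows Krausz [4].
- Even orientations are a classical way to describe perfect matchings of line graphs. Chen and Ma [1] use them, with cycle reversal, to find the removable edges of claw-free minimal bricks.

Both [1] and Zhou, Guo and Wang [11] obtain line graph descriptions under other notions of minimality, namely for minimal bricks and minimal bicritical graphs.

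## 2. Reduction to line graphs

Let $G$ be a matching covered graph with at least four vertices. It has no cut vertex $x$, because matching $x$ into a component of $G-x$ forces that component to be the only one of odd order. Hence it has no bridge.

For distinct edges $e,f$, write $f\to e$, and say that $f$ *depends on* $e$, if every perfect matching containing $f$ contains $e$. Such edges are disjoint. Since $G-e$ is connected, $e$ is nonremovable if and only if some edge depends on it.

In the rest of this section, $G\neq K_2$ is a claw-free minimal matching covered graph. Parallel edges are removable, so $G$ is simple and has at least four vertices.

**Lemma 2.** *Let $abc$ and $abd$ be distinct triangles of $G$.*

- (i) *If $cd$ is an edge, then $ad\to bc$.*
- (ii) *Otherwise, some edge at $a$ depends on $bc$, and every edge that depends on $bc$ meets $\{a,d\}$.*

*Proof.* Put $e=bc$, and take any $f\to e$; one exists by minimality. The graph $G-e-V(f)$ has even order and no perfect matching. By Tutte's theorem [8] and parity, there is a set $B\supseteq V(f)$ such that $J=G-e-B$ has at least $|B|$ components of odd order. Choose $B$ minimal under inclusion.

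A perfect matching with an edge inside $B$ matches at most $|B|-2$ of these components to $B$. So it contains $e$, and $e$ joins two of them. Thus $b$ and $c$ lie in different components of $J$, and every edge inside $B$ depends on $e$. All common neighbours of $b$ and $c$ lie in $B$, which proves (i).

Every $x\in B\setminus V(f)$ has neighbours in at least three components of $J$. Otherwise, removing $x$ from $B$ would lower the number of components of odd order by at most one, contrary to the choice of $B$. Since $G$ is claw-free, any three neighbours of $x$ in different components include both $b$ and $c$.

Now suppose that $cd$ is not an edge. If $a\in V(f)$, there is nothing to prove. Otherwise $a\in B\setminus V(f)$, so $a$ has a neighbour $y$ in a component containing neither $b$ nor $c$. If $d\notin B$, then $d$ is in the component of $b$, and $a$ is the centre of a claw with leaves $c,d,y$. So $d\in B$, and $ad\to e$. As $d$ is not adjacent to $c$, the preceding paragraph gives $d\in V(f)$. ∎

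**Proposition 3.** *$G$ is an even cycle or the line graph of a frame.*

*Proof.* Since $K_4=L(\theta(1,1,2))$, assume that $G\ne K_4$.

*Step 1: $G$ contains no $K_4$.* Suppose that $K$ is a clique of size four. By Lemma 2(i), a perfect matching containing an edge of $K$ contains the opposite edge. Hence $G-K$ has a perfect matching $M$.

Take a perfect matching $M'$ of $G$ containing an edge that leaves $K$. The vertices of degree one in $M\triangle M'$ are exactly those of $K$. So this edge starts an alternating path $P$ with ends $a,b\in K$ and all inner vertices outside $K$. Let $c,d$ be the other vertices of $K$. The perfect matching $(M\triangle E(P))\cup\{cd\}$ contains $cd$ but not $ab$, a contradiction.

Consequently, each graph $G[N(u)]$ has no triangle and no independent set of size three. So it has maximum degree at most two.

*Step 2: $G[N(u)]$ contains no path $pqrs$.* Suppose that it does. Each quadruple below is the choice of $(a,b,c,d)$ in Lemma 2(ii).

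Suppose first that $u$ has a fifth neighbour $t$. It is adjacent to neither $q$ nor $r$, hence to both $p$ and $s$, and $pqrst$ is an induced 5-cycle. By $(p,u,t,q)$, some edge at $p$ depends on $ut$. By $(s,u,t,r)$, this edge meets $\{r,s\}$, which is impossible. So $N(u)=\{p,q,r,s\}$.

By $(u,q,r,p)$, some edge at $u$ depends on $qr$. By symmetry we may assume that $us\to qr$. By $(r,u,s,q)$, some edge $g$ at $r$ depends on $us$. A perfect matching containing $g$ contains $us$ and hence $qr$, so $g=qr$. Thus $qr\to us$.

By $(u,q,p,r)$, some edge at $u$ depends on $pq$. It is not $us$, since $us\to qr$, so it is $ur$. Take a perfect matching containing $ur$ and $pq$, and exchange these edges for $up$ and $qr$. The result contradicts $qr\to us$.

*Step 3: the frame.* Each graph $G[N(u)]$ has at least two vertices. It is not a single edge, since that edge would lie in no perfect matching. So it is either a path on three vertices or the disjoint union of two cliques of size at most two. Thus every vertex of $G$ lies in exactly two maximal cliques, each of size 2 or 3.

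Let $H$ have the maximal cliques as its vertices, and regard each vertex of $G$ as an edge joining the two cliques that contain it. Then $G=L(H)$. The graph $H$ is connected, has an even number of edges, and has all degrees 2 or 3. A bridge of $H$ would be a cut vertex of $G$. So $H$ is an even cycle or a frame. ∎

## 3. Removable edges in the line graph of a frame

For a vertex $v$ of $H$, let $E_v$ be the set of edges of $L(H)$ that join two edges at $v$. These sets cover $E(L(H))$.

**Proposition 4.** *Let $H$ be a frame. Then $L(H)$ is claw-free and matching covered. Moreover:*

- (i) *If $v$ has degree 2 or is good, no edge of $E_v$ is removable.*
- (ii) *If $v$ is cubic and not good, some edge of $E_v$ is removable. If $v$ has no mate, all three are.*

*Proof.* Line graphs are claw-free. Call an orientation of $H$ *even* if every in-degree is even, that is, 0 or 2. Pairing the edges with a common head turns an even orientation into a perfect matching of $L(H)$. Every perfect matching arises in this way: direct each pair towards a common end.

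An even orientation exists. Indeed, any orientation has an even number of vertices of odd in-degree, and reversing all edges of a path between two of them corrects both. Reversing all edges of a cycle, directed or not, keeps an orientation even.

Any two edges $e,f$ at a vertex $v$ lie on a common cycle, since $H-v$ is connected. Start with an even orientation. If two edges point to $v$, reverse a cycle through them, so that none does. Then reverse a cycle through $e$ and $f$. This shows:

> **(1)** Any two edges at $v$ both point to $v$ in some even orientation.

In particular, $L(H)$ is matching covered. If $v$ has a mate $w$, summing the in-degrees of the inner vertices of a piece gives:

> **(2)** In an even orientation, the number of edges of a piece that point to $v$ or $w$ has the same parity as the piece.

When $v$ is cubic, let $e_1,e_2,e_3$ be its edges. When it has a mate $w$, let $e_i'$ be the edge at $w$ in the piece containing $e_i$.

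*Case 1: $v$ has degree 2.* Let $e,f$ be its edges. Apart from $f$, the neighbours of $e$ in $L(H)$ are the one or two other edges at the other end of $e$. If there is one, then $L(H)-ef$ has a bridge. If there are two, say $g$ and $h$, then $gh\to ef$. So $ef$ is nonremovable.

*Case 2: two edges at $v$, say $e_1$ and $e_2$, are parallel.* Their other end $w$ is the mate of $v$. The third piece is even, so $v$ is good. The neighbours of $e_1$ in $L(H)$ are $e_2,e_3,e_3'$, so $e_2e_3'\to e_1e_3$. Likewise $e_1e_3'\to e_2e_3$.

Let $g\neq e_3$ be an edge at the other end of $e_3$. If an even orientation pairs $e_3$ with $g$, then $e_3$ points away from $v$. By (2), $e_3'$ points away from $w$, so $e_1$ is paired with $e_2$. Thus $e_3g\to e_1e_2$.

*Case 3: $v$ is cubic and has no parallel edges.* Now an even orientation pairs $e_i$ with $e_j$ exactly when both point to $v$. If $v$ is good, then all its pieces are even, and (2) gives $e_i'e_j'\to e_ie_j$ for all $i\ne j$.

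Conversely, suppose that $e_1e_2$ is nonremovable, say $fg\to e_1e_2$. Let $w$ be a common end of $f$ and $g$. The four edges $e_1,e_2,f,g$ are distinct, so $w\ne v$. By (1), choose an even orientation in which $f$ and $g$ point to $w$. Then $e_1$ and $e_2$ point to $v$, and $e_3$ does not.

Reversing a cycle through $v$ that avoids $w$ would keep the pair $fg$ and destroy the pair $e_1e_2$. So there is no such cycle, and $w$ is the mate of $v$. Moreover, the pieces containing $e_1$ and $e_2$ are not both odd. Otherwise the third piece would be even, and by (2) no edge would point to $w$.

Hence, if some edge of $E_v$ is nonremovable, then $v$ has a mate. If all three are nonremovable, then no two pieces are odd, so all are even and $v$ is good. ∎

Propositions 3 and 4 prove **(a) ⇔ (b)**.

## 4. Good frames and the recursive construction

A *thread* of a frame $H$ is a path whose ends are cubic and whose inner vertices have degree 2. The threads partition $E(H)$. A thread is *free* unless it is one of two parallel edges. For a thread $T$, let $H-T$ be the connected graph obtained by deleting its edges and inner vertices.

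A frame is *reduced* if all its threads have length 1 or 2. The reduced frames with only two cubic vertices are $\theta(1,1,2)$ and $\theta(2,2,2)$.

**Lemma 5.** *Let $T$ be a thread of a frame $H$, with ends $p,q$. Let $R$ be a connected graph with at least two edges that meets $H-T$ exactly in $p,q$ and has one edge at each of them. Suppose that $H'=(H-T)\cup R$ is a frame. Then all cubic vertices of $H$ are good in $H'$ if and only if $H$ is good and $T$ is free.*

*Proof.* Let $v$ be a cubic vertex of $H$. The cycles through $v$ in $H'$ are those in $H$, with $T$, if used, replaced by a $p$–$q$ path in $R$. A mate of $v$ is joined to $v$ by three edge-disjoint paths, so it lies in neither $T-\{p,q\}$ nor $R-\{p,q\}$. Hence $v$ has the same mate, if any, in both frames.

Only the piece containing $T$ changes. It keeps its parity, since both frames are even, and it is not a single edge in $H'$. So $v$ is good in $H'$ if and only if it is good in $H$ and this piece is even. When $v$ is good in $H$, this piece is odd exactly when $T$ is one of two parallel edges at $v$. ∎

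### Sums

For $i=1,2$, let $T_i$ be a thread with ends $p_i,q_i$ in a reduced frame $H_i$. Join $H_1-T_1$ to $H_2-T_2$ by a new $p_1$–$p_2$ path $P$ and a new $q_1$–$q_2$ path $Q$, each of length 1 or 2, so that the total number of edges is even. The result is a reduced frame, called a *sum* of $H_1$ and $H_2$. It has more cubic vertices than either summand.

The *type* of the sum lists the lengths of $T_1,T_2;P,Q$. These lengths have even total, so up to symmetry the type is one of the five in the table. Lemma 5, applied to each $H_i$, gives:

> **(3)** A sum is good if and only if $H_1,H_2$ are good and $T_1,T_2$ are free.

A *2-cut* is an edge cut consisting of two edges.

> **(4)** If a reduced frame $H$ has a 2-cut whose edges lie in different threads $P,Q$, then $H$ is a sum with connecting paths $P,Q$.

Indeed, deleting both threads leaves two components, each containing one end of $P$ and one end of $Q$. These two ends are distinct, since the third edge at a common end would be a bridge. In each component, join them by a path $T_i$ of length 1 or 2 that makes the number of edges even.

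### The operations in terms of frames

Let $H$ be a good frame. If $H$ contains a triangle, then $H=\theta(1,1,2)$. To see this, note that the triangle contains a cubic vertex $v$, and hence its mate $w$. The edge $vw$ is an odd piece, so it has a parallel edge. A third edge at the remaining vertex of the triangle would be a bridge.

If $H$ has no triangle, the triangles of $L(H)$ are exactly the triples of edges at cubic vertices. The definitions then show that in $L(H)$:

- the ridges are the pairs of edges at vertices of degree 2;
- the bisimplicial edges are the pairs that form threads of length 2;
- the bisimplicial vertices are the free threads of length 1.

For $H=\theta(1,1,2)$ the same holds up to an automorphism of $K_4$. If $H$ is reduced, the first two kinds coincide.

Let $T$ be a free thread of length 1 or 2. Opening $L(H)$ at the corresponding vertex or edge gives the line graph of $H-T$ with a pendant edge added at each end of $T$. These pendant edges are the terminals. Identifying two terminals merges two pendant edges into one edge. Joining two terminals by a path of length $k$ links the pendant edges into a path of length $k+1$. Therefore:

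> **(5)** On line graphs of reduced good frames, each operation in the table is a sum of the listed type along free threads, and conversely. For replacement, $H_2$ is required to be $\theta(1,1,2)$ or $\theta(2,2,2)$.

Similarly, replacing a ridge by a path of length $k$ inserts $k-1$ edges at a vertex of degree 2. So:

> **(6)** On the line graph of a good frame, an expansion step is the same as lengthening a free thread by a positive even number of edges.

### Proof of (c) ⇒ (b)

The frames $\theta(1,1,2)$ and $\theta(2,2,2)$ are reduced and good. By (3) and (5), every graph in $\mathcal G$, and then every graph in $\mathcal F$, is the line graph of a reduced good frame. By (6) and Lemma 5, every expansion of such a graph is the line graph of a good frame. ∎

### Proof of (b) ⇒ (c)

In a good frame, shorten a thread of length at least 3 by two edges. By Lemma 5, the new frame is good and the shortened thread is free. By (6), it therefore suffices to prove that $L(H)\in\mathcal F$ for every reduced good frame $H$.

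Call a 2-cut *odd* if each of its sides spans an odd number of edges. In a sum of type $(2,2;1,1)$, the cut formed by $P$ and $Q$ is not odd. In each of the other four types, some edge of $P$ and some edge of $Q$ form an odd cut. This is immediate for $(1,1;1,1)$. In the remaining types $P$ or $Q$ has two edges, and switching between them changes the parity of both sides.

We prove, by induction on the number of cubic vertices, that $L(H)\in\mathcal F$, and that $L(H)\in\mathcal G$ if $H$ has no odd 2-cut. If $H$ has two cubic vertices, then $L(H)$ is $K_4$ or $\overline{C_6}$. Assume that it has more.

*Suppose that $H$ has an odd 2-cut.* Its edges lie in different threads, since the two edges of one thread cut off a single vertex. By (4), $H$ is a sum along these threads, and its type is not $(2,2;1,1)$. By (3), (5) and induction, $L(H)\in\mathcal F$.

*Suppose that $H$ has no odd 2-cut.* As $H$ has more than two cubic vertices, some piece is not a thread. Among all such pieces, at all cubic vertices, choose $A$ with the fewest edges. Say $A$ is a piece at $v$, whose mate is $w$.

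The graph $A-\{v,w\}$ contains a cubic vertex $x$ of $H$. Only two edges leave $A-\{v,w\}$, so it also contains the mate of $x$. The other two pieces at $v$ therefore lie together in one piece at $x$. The remaining two pieces at $x$ are properly contained in $A$, so they are threads. They form a cycle $Z$.

The two edges leaving $Z$ lie in different threads, since the third piece at $x$ is not a thread. By (4), $H$ is a sum of $H_1$ and $H_2$ with $H_2-T_2=Z$. So $H_2$ is $\theta(1,1,2)$ or $\theta(2,2,2)$. As there is no odd 2-cut, the type is $(2,2;1,1)$. Thus $Z$ is even, and $H_1$ is obtained from $H$ by contracting $Z$ to a vertex.

An odd 2-cut of $H_1$ would therefore be an odd 2-cut of $H$, so $H_1$ has none. By (3) and induction, $L(H_1)\in\mathcal G$. By (5), $L(H)$ arises from $L(H_1)$ by replacement, so $L(H)\in\mathcal G$. ∎

This completes the proof of Theorem 1.

## 5. Two by-products

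A graph with at least four vertices is *bicritical* if deleting any two vertices leaves a graph with a perfect matching. The first corollary is the result that [10] takes from [9] as its starting point.

**Corollary 6** ([9]; [10, Theorem 1.1]). *The claw-free bicritical minimal matching covered graphs are exactly the graphs in $\mathcal G$.*

*Proof.* Let $H$ be a frame. By the orientation argument of Section 3, $L(H)-\{e,f\}$ has a perfect matching if and only if every component of $H-e-f$ is even. So $L(H)$ is bicritical if and only if $H$ has no odd 2-cut. A frame with no odd 2-cut is reduced, and if it is good, we have just shown that its line graph lies in $\mathcal G$.

Conversely, $\theta(1,1,2)$ and $\theta(2,2,2)$ have no odd 2-cut, and replacement creates none. Indeed, a 2-cut that avoids the new even cycle $Z$ is a 2-cut of $H_1$ with the same parity. A 2-cut that meets $Z$ has both edges on $Z$ and cuts off a single vertex. ∎

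The second corollary concerns the bricks of a tight cut decomposition. Here we use two standard facts: these bricks do not depend on the decomposition, up to parallel edges [5], and every 3-connected bicritical graph is a brick [2]. See [3] for the terminology.

**Corollary 7** ([10, Theorem 1.3]). *In a simple cubic claw-free matching covered graph $G$, the number of removable edges equals the total order of the bricks other than $K_4$ and $\overline{C_6}$. If this number is nonzero, it is at least 12, and 12 is attained.*

*Proof.* Either $G=K_4$, or the construction in Step 3 of Proposition 3 applies. So $G=L(H)$ for a frame $H$. That $G$ is cubic means exactly that every free thread has length 2. The other threads come in parallel pairs, so every piece other than a single edge is even. Thus every vertex with a mate is good. By Proposition 4, $G$ has $3k(H)$ removable edges, where $k(H)$ counts the cubic vertices without a mate. We use induction on the number of cubic vertices.

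Suppose that $H$ is a sum. Then $P,Q$ are free and each $H_i-T_i$ is even, so the type is $(2,2;2,2)$ and each $G_i=L(H_i)$ is cubic. The proof of Lemma 5 gives $k(H)=k(H_1)+k(H_2)$. The graph $G$ arises by deleting an edge $a_ib_i$ from each $G_i$ and adding $a_1a_2$ and $b_1b_2$. The cuts around the two components of $G-\{a_1,b_2\}$, both of odd order, are tight. They decompose $G$ into $G_1$, $G_2$ and a 4-cycle with parallel edges. So the bricks of $G$ are those of $G_1$ and $G_2$, and induction applies.

Otherwise, by (4), every 2-cut of $H$ cuts off a single vertex. Then $G$ is 3-connected and bicritical, hence a brick, and every piece is a thread. If some vertex has a mate, then $G$ is $K_4$ or $\overline{C_6}$ and $k(H)=0$. If not, then $H$ has at least four cubic vertices and no parallel edges, so $|V(G)|=3k(H)\ge12$. Equality holds when $H$ is $K_4$ with every edge subdivided once. ∎
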